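\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{introques}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hkr}{hkr}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Har}{\mathrm{Har}}
\newcommand{\KK}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
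\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\aff}{\mathfrak{a}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\dual}{^\vee}

\title{Homotopy Gerstenhaber algebras and formality for Lie pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $L_\infty$ algebras of polyvector fields and of polydifferential
operators of a Lie pair, together with their associative products, extend to a
$\Ger_\infty$ algebra and a $\Br_\infty$ algebra, both canonical up to isomorphisms
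with identity linear part. Every solution $\alpha:\Ger_\infty\to\Br$ of Deligne's
conjecture turns the second into a $\Ger_\infty$ algebra, and we show that the two are
then $\Ger_\infty$ quasi-isomorphic. Over $\CC$, we determine all characteristic classes
by which the Hochschild--Kostant--Rosenberg map can be twisted so as to give the linear
part of such a quasi-isomorphism for all Lie pairs. For each $\alpha$ there is exactly
one, modulo the first Chern class. As $\alpha$ varies, the classes that occur are
precisely $\td^{1/2}\exp(c_3\ch_3+c_5\ch_5+\cdots)$, with arbitrary coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kontsevich's formality theorem \cite{K03} compares the polyvector fields and the
polydifferential operators of a manifold as homotopy Lie algebras. Tamarkin
\cite{T98,Hin} showed that they can be compared as homotopy Gerstenhaber algebras, so
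that the products are respected as well. In this paper, we establish the stronger
comparison for Lie pairs, and we determine which corrections of the
Hochschild--Kostant--Rosenberg map it allows.

Let $\KK$ be $\RR$ or $\CC$. A \emph{Lie pair} $(L,A)$ consists of a Lie $\KK$-algebroid
$L$ over a manifold $M$ and a Lie subalgebroid $A$ over $M$. Foliations and Lie algebra
actions give examples, as does the pair $(T_X\otimes\CC,T^{0,1}_X)$ of a complex
manifold $X$. Set $B=L/A$, $R=C^\infty(M,\KK)$, and
$\Omega_A=\Gamma(\Lambda^\bullet A\dual)$. The polyvector fields and the polydifferential
operators of the pair are the complexes
\[
\cT=\bigoplus_{p\geqslant0}\Omega_A\otimes_R\Gamma(\Lambda^pB)
\qquad\text{and}\qquad
\cD=\bigoplus_{p\geqslant0}\Omega_A\otimes_R
\Big(\frac{\mathcal U(L)}{\mathcal U(L)\Gamma(A)}\Big)^{\otimes_R\,p}.
\]
Both carry a Chevalley--Eilenberg differential, to which the Hochschild differential is
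added in $\cD$. They are dg algebras for the wedge product and the cup product
respectively. We place the $p$-th coefficient module in degree $p$, so that products
have degree $0$ and brackets have degree $-1$.

The main theorem of Bandiera, Sti\'enon and Xu \cite{BSX} provides $L_\infty$ structures
on $\cT[1]$ and $\cD[1]$. They are unique up to isomorphisms with identity linear part,
and they make the cohomologies Gerstenhaber algebras. These authors expected the
structures to be part of $\Ger_\infty$ or $\Br_\infty$ structures obtained by homotopy
transfer. Liao, Sti\'enon and Xu \cite{LSX} constructed an $L_\infty$ quasi-isomorphism
$\cT[1]\rightsquigarrow\cD[1]$ whose linear part is the Hochschild--Kostant--Rosenberg
map $\hkr$ twisted by the square root of the Todd cocycle. They also proved that this
linear part is multiplicative in cohomology. Further structures are known on $\cT$
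\cite{BCSX} and on the summand $p=1$ of $\cD$ \cite{SVX}, and a Duflo type theorem for
the calculi of dg manifolds appears in \cite{LSX26}.

The Todd class is not the only twist with these properties. For algebraic varieties,
Dolgushev, Rogers and Willwacher \cite{DRW} confirmed a claim of Kontsevich \cite{K99}:
the odd components of the Chern character act by derivations on the cohomology of
polyvector fields, and these derivations come from $L_\infty$ derivations. This raises
the following

\begin{introques}
Do $\cT$ and $\cD$ carry canonical homotopy Gerstenhaber structures? Are they
quasi-isomorphic as such and, if so, for which twists of $\hkr$?
\end{introques}

Our first theorem confirms the expectation of \cite{BSX}. Here $\Br$ is the operad of
brace algebras.

\begin{introthm}\label{A}
Let $(L,A)$ be a Lie pair.
\begin{enumerate}
\item The complex $\cT$ admits a $\Ger_\infty$ structure, and the complex $\cD$ admits a
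$\Br_\infty$ structure, whose $L_\infty$ parts are those of \cite{BSX}.
\item The $C_\infty$ part of $\cT$ is the wedge product and the $A_\infty$ part of $\cD$
is the cup product. There are no higher products.
\item These structures are independent of the choices made, up to $\Ger_\infty$
(resp.\ $\Br_\infty$) isomorphisms with identity linear part.
\end{enumerate}
\end{introthm}

To compare the two sides, one needs a \emph{Deligne morphism}, by which we mean a
morphism of dg operads $\alpha:\Ger_\infty\to\Br$ inducing the identity of
$\Ger=H(\Br)$. It turns $\cD$ into a $\Ger_\infty$ algebra $\cD_\alpha$ with the same
$L_\infty$ part. A power series $P\in\KK[[\ch_1,\ch_2,\dots]]$ can be evaluated on the
Atiyah cocycle of any Lie pair, and then acts on $\cT$ by a contraction operator
$\iota_P$. We call $P$ a \emph{twist} if its constant term is $1$. The following is the
main result of the paper.

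\begin{introthm}\label{B}
To every Deligne morphism $\alpha$ one can attach scalars
$c_3(\alpha),c_5(\alpha),\dots\in\KK$ such that the twist
\[ P_\alpha=\td^{1/2}\exp\Big(\sum_{k\geqslant3\text{ odd}}c_k(\alpha)\,\ch_k\Big) \]
has the following properties.
\begin{enumerate}
\item For every Lie pair, there is a $\Ger_\infty$ quasi-isomorphism
$\cT\rightsquigarrow\cD_\alpha$ with linear part $\hkr\circ\iota_{P_\alpha}$.
\item Let $\KK=\CC$. A twist $P$ has property \textup{(1)} if and only if
$P\equiv P_\alpha$ modulo $\ch_1$.
\item Every sequence of scalars is the sequence $(c_k(\alpha))$ of some Deligne
morphism. In particular, there is an $\alpha$ with $P_\alpha=\td^{1/2}$.
\end{enumerate}
\end{introthm}

Thus the formality theorem of \cite{LSX} holds for the whole $\Ger_\infty$ structure.
At this level the twist is no longer ambiguous: it is an invariant of $\alpha$. The
quasi-isomorphisms excluded by part (2) are not assumed to be local, continuous, or
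natural in the Lie pair. The proof also shows that the uniqueness in Theorem~\ref{A}
cannot be extended to the $\Ger_\infty$ structures on $\cD$.

\begin{introcor}\label{C}
Let $k\geqslant3$ be odd. Let $X_k$ be the affine cone over the Segre embedding of
$(\CC\PP^k)^k$, with its vertex removed. For the Lie pair of $X_k$:
\begin{enumerate}
\item if $c_k(\alpha)\neq c_k(\alpha')$, then there is no $\Ger_\infty$ isomorphism
$\cD_\alpha\rightsquigarrow\cD_{\alpha'}$ with identity linear part;
\item contraction with $\exp(\ch_k)$ is not the linear part of any $A_\infty$
automorphism of $(\cT,\wedge)$.
\end{enumerate}
\end{introcor}

Let us describe the method and its sources. Theorem~\ref{A} follows quickly from the
contractions of \cite{BSX}, in the way suggested there, and its statement for $\cT$ is
close to the results of \cite{BCSX}. For Theorem~\ref{B}, we run Tamarkin's obstruction
argument \cite{T98,Hin} in a relative Gelfand--Fuks complex. Global $\Ger_\infty$
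formality was known for smooth, complex and algebraic varieties \cite{DTT}, and for
sheaves of Lie algebroids with Tamarkin's morphism \cite{CVG}. Willwacher \cite{W16}
extended Kontsevich's morphism to a $\Br_\infty$ morphism and sketched its globalization
to smooth and complex manifolds. The reduction of the linear part to wheels goes back to
\cite{K03,Sho,CV}. To identify it, we use the cohomological Duflo theorem for compact
complex manifolds. Part (3) relies on Willwacher's work on the graph complex \cite{W15}
and adapts a computation of \cite{DRW}. Part (2) rests on a rigidity property of the
wedge product on the manifolds $X_k$. To our knowledge, it is new even for complex
manifolds; see \cite{Alm} for related work on the $A_\infty$ structures that accompany
Kontsevich's morphism.

We do not compute $c_k(\alpha)$ in terms of a Drinfeld associator. In view of
\cite{Wch}, one expects the coefficients of the logarithm of its Gamma function.

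\section{Homotopy brace algebras associated with Lie pairs}

The general facts on homotopy algebras that we use are collected in
Appendix~\ref{app}. A quasi-isomorphism of complexes is called \emph{realizable} if it is
the linear part of an $\infty$-morphism. By Proposition~\ref{realizable}, this depends
only on the map induced in cohomology.

\subsection{Operads}

A brace algebra is a dg associative algebra with operations $x\{y_1,\dots,y_m\}$ of
degree $-m$ which satisfy the identities of \cite{GV}, modelled on Hochschild cochains.
The corresponding operad has $\Br(0)=0$ and $\Br(1)=\KK$, and $\Br(N)$ lies in degrees
$1-N,\dots,0$. Its cohomology is $\Ger$, and Deligne morphisms exist \cite{MS,T03}.
We write $\Br_\infty$ for the cobar construction of the bar construction $\mathrm B\Br$.

Let $\cC$ be the Koszul dual cooperad of $\Ger$, so that $\Ger_\infty=\Omega\cC$.
The coalgebra $\cC(\sX)$ is spanned by symmetric products of $r\geqslant1$
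\emph{words}, that is, tensors in $\sX$ modulo shuffles. If there are $N$ letters in
all, of total degree $w$, then this product has degree
\begin{equation}\label{degree} w+2-N-r. \end{equation}
The components with $r=1$ of a $\Ger_\infty$ structure or morphism form its $C_\infty$
part. Those with $r=N$ form its $L_\infty$ part.

A Deligne morphism $\alpha$ amounts to a morphism of cooperads $\cC\to\mathrm B\Br$.
Restriction along it turns $\Br_\infty$ algebras into $\Ger_\infty$ algebras. The
$L_\infty$ part is unchanged. Indeed, the $N$-ary $L_\infty$ generator has degree $3-2N$,
so $\alpha$ kills it for $N\geqslant3$. For $N=2$, it is sent to the bracket, which is
the only cocycle in its class.

\subsection{Fedosov resolutions}\label{fedosov}

We recall what we need from \cite[\S2.2 and \S3]{BSX}. Choose a splitting of $L\to B$ and
a torsion-free $L$-connection $\nabla$ on $B$. They determine a homological vector field
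\[ Q=-\delta+d_L^\nabla+X^\nabla,\qquad
X^\nabla\in\Gamma(L\dual\otimes\hat S^{\geqslant2}B\dual\otimes B), \]
on $L[1]\oplus B$, where $\delta$ is the Koszul operator. Let $\fT$ and $\fD$ be the
spaces of $L$-forms with values in formal polyvector fields and formal polydifferential
operators along the fibers of $B$. The vector field $Q$ acts on them by derivations of
all fiberwise operations. Thus $\fT$ is a dg Gerstenhaber algebra, and $\fD$, with the
Hochschild differential added, is a brace algebra. The following statements are proved
in \cite[\S\S3.1--3.3]{BSX}.
\begin{itemize}
\item[(F1)] There are contractions $(\tau,\sigma,h)$ of $\fT$ onto $\cT$ and of $\fD$
onto $\cD$. They satisfy $h\tau=0$, and $\tau$ and $\sigma$ respect the products.
The $L_\infty$ structures on $\cT[1]$ and $\cD[1]$ are transferred along them.
\item[(F2)] The map $\sigma$ restricts forms to $A$ and evaluates along the zero section
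of $B$. In the case of $\fD$, it then applies the Poincar\'e--Birkhoff--Witt map to each
factor. In particular, $\sigma\circ\hkr=\hkr\circ\sigma$.
\item[(F3)] The resolutions given by two choices are related by an isomorphism of
complexes $\Psi$ with $\sigma_2\Psi=\sigma_1$. It is induced by a fiberwise formal
diffeomorphism of $B$ tangent to the identity.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{A}]
Transfer the structures of $\fT$ and $\fD$ along the contractions (F1), using
\eqref{transfer}. These formulas commute with restriction along morphisms of cooperads.
Hence the $L_\infty$ parts are the transfers of the two dg Lie algebras, which proves
(1). In the same way, the $C_\infty$ and $A_\infty$ parts are the transfers of the two dg
algebras. For these, \eqref{transfer} gives $m_2(x,y)=\sigma(\tau x\cdot\tau y)=xy$ and
$I_2(x,y)=\pm h\tau(xy)=0$. By induction, $I_N$ and $m_N$ vanish for $N\geqslant3$.
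This proves (2).

The isomorphism $\Psi$ of (F3) is a change of coordinates, so it respects products,
brackets and braces. The maps $\tau_i$ are realizable, hence so are their homotopy
inverses $\sigma_i$. Therefore $\sigma_2\Psi\tau_1=\id$ is realizable, which proves (3).
\end{proof}

For the same reason, $\cD_\alpha$ is the transfer of the $\Ger_\infty$ algebra
$\alpha^*\fD$.

\subsection{Characteristic cocycles}

The Atiyah cocycle $\At\in\Gamma(A\dual\otimes B\dual\otimes\End B)$ is the mixed
component of the curvature of $\nabla$. We set
\[ \ch_k=\frac{\tr(\At^k)}{k!}\in\Gamma(\Lambda^kA\dual\otimes\Lambda^kB\dual),
\qquad \td=\det\frac{\At}{1-e^{-\At}}, \]
with the conventions of \cite{LSX}, and we give $\ch_k$ degree $k$. Contraction
$P\mapsto\iota_P$ is an action of the algebra $\KK[[\ch_1,\ch_2,\dots]]$ on $\cT$ by
cochain maps. Let $\cT_p=\Omega_A\otimes_R\Gamma(\Lambda^pB)$ be the summand of
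\emph{weight} $p$. Then $\iota_{\ch_k}$ lowers the weight by $k$. The map
$\hkr:\cT\to\cD$ is a quasi-isomorphism \cite{LSX}. For a complex manifold, $\cT$ is the
Dolbeault complex of polyvector fields, and the class of $\ch_k$ is a fixed nonzero
multiple of the usual Chern character component in $H^k(X,\Omega^k_X)$.

Let $X_2$ be the quadratic part of $X^\nabla$. The part of the equation $Q^2=0$ which is
linear along the fibers reads $(d_L^\nabla)^2=[\delta,X_2]$. Evaluating it on a section
of $A$ and a section of $B$, we obtain:
\begin{itemize}
\item[(F4)] The fiberwise Hessian of $X_2$, restricted to $A$, is $\At$ up to a universal
sign.
\end{itemize}

\section{A universal formality morphism}

\subsection{Universal cochains}

Let $V=\KK^n$ and $O=\KK[x_1,\dots,x_n]$. Let $W$ be the Lie algebra of polynomial vector
fields and $\aff\subset W$ the subalgebra of affine vector fields. Let
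\[ T=O\otimes\bar T,\quad \bar T=\Lambda V,\qquad
D=O\otimes\bar D,\quad \bar D=\bigoplus_{p\geqslant0}(SV)^{\otimes p} \]
be the polynomial polyvector fields and polydifferential operators. The Lie algebra $W$
acts by derivations on the Gerstenhaber algebra $T$ and on the brace algebra $D$. The map
$\hkr:T\to D$ is $W$-equivariant and induces an isomorphism of Gerstenhaber algebras
$T\cong H(D)$. It is the $O$-linear extension of a $\GL(V)$-equivariant homotopy
equivalence $\bar T\to\bar D$.

For $\sX\in\{T,\cC(T)\}$ and $\sY\in\{T,D\}$, consider the relative Chevalley--Eilenberg
complex
\[ \cK(\sX,\sY)=C^\bullet\big(W,\aff;\Hom(\sX,\sY)\big). \]
Its cochains with $j$ arguments in $W$ are the $\aff$-equivariant maps
$f:\Lambda^j(W/\aff)\otimes\sX\to\sY$. Translations act locally nilpotently on the
source. Hence $f$ is recovered from its value $\bar f$ at the origin by Taylor's formula
$f(y)=\sum_I\frac{x^I}{I!}\bar f(\partial^Iy)$, and this identifies the space of such
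cochains with
\begin{equation}\label{origin}
\Hom_{\GL(V)}\big(\Lambda^j(W/\aff)\otimes\sX,\bar\sY\big).
\end{equation}

Suppose that $f$ is applied to vector fields with homogeneous coefficients of degrees
$m_a\geqslant2$ and to $p_i$-vector fields with homogeneous coefficients of degrees
$n_i$. Invariance under homotheties shows that the value of $\bar f$ involves exactly
\begin{equation}\label{euler}
\sum_i(p_i-n_i)-\sum_a(m_a-1)
\end{equation}
factors of $V$. This number must be nonnegative. So, once $j$, the $p_i$ and the output
degree are fixed, $f$ is a polydifferential expression of finite order with constant
coefficients. In particular, it extends to formal power series.

Now let $(L,A)$ be a Lie pair with $\rk B=n$. In a local frame of $B$ we have
$Q=d_L+\omega$, where $\omega$ is an $L$-form of degree one with values in formal vector
fields and $d_L\omega+\frac12[\omega,\omega]=0$. For $f=\sum_jf_j\in\cK(\sX,\sY)$, put
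\[ f^\omega=\sum_{j\leqslant\rk L}\frac1{j!}f_j(\omega,\dots,\omega), \]
and extend it multilinearly over $L$-forms. Since $\omega\equiv X^\nabla$ modulo $\aff$
and $f$ is $\GL(V)$-equivariant, $f^\omega$ does not depend on the frame. The assignment
$f\mapsto f^\omega$ is the characteristic homomorphism of the flat connection $\omega$.
It commutes with the differentials and with all $W$-equivariant multilinear operations.

\begin{lemma}\label{wheels}
\begin{enumerate}
\item The complex $\cK(T,T)$ vanishes in positive degrees.
\item For $f\in\cK(T,T)$ of degree zero, there are homogeneous polynomials $f_{p,k}$ of
degree $k$ in $\ch_1,\ch_2,\dots$, independent of the Lie pair, such that
$\sigma f^\omega=\sum_k\iota_{f_{p,k}}\sigma$ on $p$-vector fields.
\item If $P$ is divisible by $\ch_1$, then $\iota_P$ induces zero on $H(\cT)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cochain of degree $i$ with $j$ arguments in $W$ sends $p$-vector fields to
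$(p+i-j)$-vector fields. By \eqref{euler}, its value at the origin vanishes unless
$n_1+\sum_a(m_a-1)=j-i$. This is impossible for $i>0$, which proves (1).

For $i=0$, it forces $n_1=0$ and $m_a=2$ for all $a$. Thus $\bar f_j$ is an invariant map
\[ \Lambda^j(S^2V\dual\otimes V)\otimes\Lambda^pV\to\Lambda^{p-j}V. \]
By the first fundamental theorem of invariant theory, it is a combination of
contractions of indices. A factor $S^2V\dual$ can absorb at most one index of
$\Lambda^pV$, so it must absorb the upper index of some vector field. There are only $j$
such indices. Hence every factor $S^2V\dual$ absorbs exactly one index of each kind.
The vector fields therefore form cycles, and $\bar f_j$ is contraction with a polynomial
in traces of products of Hessians. Now (2) follows from (F2) and (F4).

Let $\Delta=\sum_i\partial_{x_i}\partial_{\xi_i}$ be the divergence operator on
$T=\KK[x,\xi]$. For $v\in W$, its commutator with the Lie derivative along $v$ is, up to
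sign, contraction with $d(\operatorname{div}v)$. So $\Delta$ is an element of $\cK(T,T)$
of degree $-1$, and its coboundary induces $\pm\iota_{\ch_1}$ on $\cT$. This proves (3).
\end{proof}

\subsection{Existence}

Fix a Deligne morphism $\alpha$. The convolution $L_\infty$ algebra
$\Hom(\cC(T),\alpha^*D)$ carries an action of $W$ by derivations. Hence
$\cK(\cC(T),D)$ is a shifted $L_\infty$ algebra, with operations $\ell_m$. We say that a
cochain with $j$ arguments in $W$ and $N$ arguments in $T$ has \emph{level} $j+N-1$.
The algebra is the product of its levels. The Hochschild differential $d_D$ preserves
the level, the rest of $\ell_1$ raises it by one, and $\ell_m$ raises it by $m-1$ for
$m\geqslant2$.

\begin{proposition}\label{universal}
There is a Maurer--Cartan element $F\in\cK(\cC(T),D)$ whose component of level zero is
$\hkr$.
\end{proposition}

The obstructions lie in $E=\cK(\cC(T),T)$. We equip this space with the differential
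$\partial=d_{\CE}+\partial_\wedge+\partial_{[\,,]}$, where the last two terms form the
differential of the deformation complex of the Gerstenhaber algebra $T$. It raises the
level by one. The proof of Proposition~\ref{universal} requires the following lemma.

\begin{lemma}\label{vanishing}
The group $H^1(E,\partial)$ vanishes in all levels $\geqslant2$.
\end{lemma}

\begin{proof}
Consider a cochain with $j$ arguments in $W$ which sends $r$ words, with $N$ letters of
total degree $w$, to a $p$-vector field. By \eqref{degree}, its degree is $j+p-w+N+r-2$.
The number
\[ e=\text{level}-\text{degree}=w-r+1-p \]
is preserved by $\partial$. We must show that $H^1$ vanishes for $e\geqslant1$.

Filter by $j+r$. The filtration is finite in each degree and level. Since $d_{\CE}$
raises $j$ and $\partial_{[\,,]}$ raises $r$, the associated graded differential is
$\partial_\wedge$. Let $\Har$ be the Harrison chain complex of $T$ with coefficients in
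$T$, shifted so that a one-letter word has the parity of its letter. As in \cite{Hin},
the graded piece indexed by $(j,r)$ is the complex of $T$-linear $\aff$-equivariant maps
$\Lambda^j(W/\aff)\otimes S^r_T\Har\to T$. By Taylor's formula, this is the complex of
$T$-linear $\GL(V)$-equivariant maps
\[ \Lambda^j(W/\aff)\otimes S^r_T\Har\longrightarrow T/(x)=\Lambda V. \]
The algebra $T$ is free graded commutative. So $\Har$ is a free resolution of the free
module $\Omega^1_T=T\otimes(V\dual\oplus V)$. As $\GL(V)$ is reductive,
$\Har\to\Omega^1_T$ is an equivariant $T$-linear homotopy equivalence, and so is its
$r$-th symmetric power. The cohomology of the graded piece is therefore concentrated in
$N=r$, where it is the sum of the spaces
\[ \Hom_{\GL(V)}\big(\Lambda^j(W/\aff)\otimes S^aV\dual\otimes\Lambda^bV,\ \Lambda^pV\big),
\qquad a+b=r,\quad w=b. \]
Here $e=1-a-p$. Thus $e\geqslant1$ forces $a=p=0$ and $b=r$, and the degree is then
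$j+r-2$.

In degree one, it remains to show that $\Lambda^j(W/\aff)\otimes\Lambda^rV$ has no
invariant linear form for $(j,r)=(0,3)$, $(2,1)$, $(1,2)$. Homotheties exclude the first
two cases. In the third, they leave only $S^3V\dual\otimes V\otimes\Lambda^2V$. Every
complete contraction of this space pairs two symmetric indices with two antisymmetric
ones, and so vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{universal}]
By \eqref{origin}, composition with $\hkr$ identifies $E$ with the $d_D$-cohomology of
$\cK(\cC(T),D)$. Let $d_1$ be the part of $\ell_1+\ell_2(\hkr,-)$ that raises the level
by one. Since $\hkr$ induces an isomorphism of Gerstenhaber algebras, $d_1$ induces
$\partial$ on $E$.

We construct $F=\sum_\nu F^{(\nu)}$ level by level, starting with $F^{(0)}=\hkr$. Let
$\mathcal R=\sum_m\frac1{m!}\ell_m(F,\dots,F)$ be the curvature. In level one, the
curvature of $\hkr$ consists of $d_{\CE}\hkr=0$ and of the failure of $\hkr$ to respect
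the two binary operations. Its values are $d_D$-exact, so it can be cancelled by a
suitable $F^{(1)}$.

Let $\nu\geqslant2$, and suppose that the curvature of $F^{(0)}+\dots+F^{(\nu-1)}$
vanishes in levels $<\nu$. In levels $\nu$ and $\nu+1$, the Bianchi identity
\eqref{bianchi} reads
\[ d_D\mathcal R^{(\nu)}=0,\qquad d_1\mathcal R^{(\nu)}+d_D\mathcal R^{(\nu+1)}=0. \]
So $\mathcal R^{(\nu)}$ defines a $\partial$-cocycle in $E$ of degree one and level
$\nu$. By Lemma~\ref{vanishing}, this cocycle is $\partial u$ for some $u$ of level
$\nu-1\geqslant1$. Replace $F^{(\nu-1)}$ by $F^{(\nu-1)}-\hkr\circ u$. This leaves the
curvature unchanged in levels $<\nu$ and subtracts $d_1(\hkr\circ u)$ from
$\mathcal R^{(\nu)}$, since all other new terms have higher level. Now
$\mathcal R^{(\nu)}$ is $d_D$-exact, and we cancel it by a suitable $F^{(\nu)}$. Each
component is modified at most once, so the process converges.
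\end{proof}

\subsection{The linear part}

\begin{proposition}\label{linear}
Fix $\alpha$ and $n$. There are homogeneous polynomials $\varphi_{p,k}$ of degree $k$ in
$\ch_1,\ch_2,\dots$, for $0\leqslant k\leqslant p\leqslant n$, with $\varphi_{p,0}=1$ and
with the following property. For a Lie pair with $\rk B\leqslant n$, let $\varphi$ act on
$\cT_p$ by $\sum_k\iota_{\varphi_{p,k}}$. Then $\hkr\circ\varphi:\cT\to\cD_\alpha$ is
realizable. If $\alpha$ is real, the same polynomials also work for complex Lie pairs.
\end{proposition}

\begin{proof}
Let $F$ be as in Proposition~\ref{universal}. Its part $F_1$ with one argument in $T$ is
a cocycle of degree zero in $\cK(T,D)$. Composition with $\hkr$ is a quasi-isomorphism
$\cK(T,T)\to\cK(T,D)$. This follows from \eqref{origin} by filtering by $j$, which is
bounded once the total degree and the degree of the input are fixed. Hence
$F_1=\hkr\circ f+\ell_1(g)$ for some cocycle $f\in\cK(T,T)$ with $f_0=\id$ and some
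$g\in\cK(T,D)$. Set $\varphi_{p,k}=f_{p,k}$, as in Lemma~\ref{wheels}.

If $\rk B=n$, then $F^\omega$ is a $\Ger_\infty$ morphism
$\fT\rightsquigarrow\alpha^*\fD$, and its linear part is homotopic to
$\hkr\circ f^\omega$. By (F2), we have
$\sigma\circ\hkr\circ f^\omega\circ\tau=\hkr\circ\varphi$. This map is a
quasi-isomorphism, because $\varphi$ is unipotent. It is therefore realizable.

If $\rk B<n$, write $V=V'\oplus V''$ with $\dim V'=\rk B$. The elements of $T$ and $D$
fixed by the affine group of $V''$ are exactly the polyvector fields and
polydifferential operators on $V'$. By equivariance, $F$, $f$ and $g$ restrict to
cochains for $V'$. They satisfy the same equations, and the restriction of $f$ is given
by the same polynomials. So the previous argument applies. The last assertion follows by
extension of scalars.
\end{proof}

\section{Rigidity of the wedge product}

In this section, $\KK=\CC$ and $k\geqslant2$. Let $Y=(\CC\PP^k)^k$ and
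$\cH=\cO(1,\dots,1)$. Let $\pi:X_k\to Y$ be the complement of the zero section in
$\cH^{-1}$. This is the punctured cone of Corollary~\ref{C}, and it has dimension
$k^2+1$. The bundle $\pi^*\cH$ is trivial. Moreover $T_{X_k}=\pi^*\cA$, where
$0\to\cO_Y\to\cA\to T_Y\to0$ is the Atiyah sequence of $\cH$. We write $\cT$ for the
polyvector fields of the Lie pair of $X_k$.

\begin{proposition}\label{rigid}
Let $P$ be a twist such that $\iota_P$ is the linear part of an $A_\infty$ automorphism
of the dg algebra $(\cT,\wedge)$. Then the component of degree $k$ of $\log P$ is
divisible by $\ch_1$.
\end{proposition}

The proof requires two lemmas. The first says that all classes of weight $k$ are
decomposable in a derived sense. The second says that these classes detect the
characteristic classes of degree $k$.

\begin{lemma}\label{decomposable}
The multiplication map from the two-sided bar construction,
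\[ \mu:\bigoplus_{m\geqslant0}\cT_1\otimes\cT_0[1]^{\otimes m}\otimes\cT_{k-1}
\longrightarrow\cT_k, \]
is surjective in cohomology.
\end{lemma}

\begin{proof}
For a holomorphic vector bundle $\mathcal E$ on $Y$, let $\Omega(\mathcal E)$ be the
Dolbeault complex of $\pi^*\mathcal E$ on $X_k$. Let $\Phi(\mathcal E)$ be the cone of
the multiplication map
\[ \bigoplus_{m\geqslant0}\Omega(\mathcal E)\otimes\cT_0[1]^{\otimes m}\otimes
\Omega(\Lambda^{k-1}\cA)\longrightarrow\Omega(\mathcal E\otimes\Lambda^{k-1}\cA). \]
The functor $\Phi$ is exact, so it extends to a triangulated functor on the bounded
derived category of $Y$. The complex $\Phi(\cH^i)$ is acyclic for every $i$, because
$\Omega(\cH^i)\cong\cT_0$ as dg modules. The powers of a very ample line bundle generate
this derived category under shifts, cones and direct summands \cite[Theorem~4]{Orl}.
Hence $\Phi(\cA)$ is acyclic. Finally, the wedge product
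$\cA\otimes\Lambda^{k-1}\cA\to\Lambda^k\cA$ is a split surjection.
\end{proof}

\begin{lemma}\label{detect}
Let $q$ be a homogeneous polynomial of degree $k$ in $\ch_1,\ch_2,\dots$ which is not
divisible by $\ch_1$. Then $\iota_q:H(\cT_k)\to H(\cT_0)$ is nonzero.
\end{lemma}

\begin{proof}
In degrees $i\leqslant k$, the ring $\bigoplus_iH^i(Y,\Omega^i_Y)$ agrees with the
polynomial ring on the hyperplane classes $y_1,\dots,y_k$. The class $\ch_i(Y)$ is a
nonzero multiple of $y_1^i+\dots+y_k^i$. The first $k$ power sums are algebraically
independent and generate the symmetric polynomials. Hence $q(Y)$ is not divisible by
$c_1(\cH)=y_1+\dots+y_k$. The connecting homomorphism of
\[ 0\to\Omega^k_Y\to\Lambda^k\cA\dual\to\Omega^{k-1}_Y\to0 \]
is a multiple of the product with $c_1(\cH)$. Therefore the image $\bar q$ of $q(Y)$ in
$H^k(Y,\Lambda^k\cA\dual)$ is nonzero. By additivity of the Chern character,
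$q(X_k)=\pi^*\bar q$.

Let $d=k^2=\dim Y$. By Serre duality, there is a class
$u\in H^{d-k}(Y,\Lambda^k\cA\otimes K_Y)$ such that
$\langle\bar q,u\rangle\in H^d(Y,K_Y)$ is nonzero. Since $K_Y=\cH^{-k-1}$, we may
trivialize $\pi^*K_Y$. Then $\pi^*u$ lies in $H(\cT_k)$, and
$\iota_q\pi^*u=\pm\pi^*\langle\bar q,u\rangle$. The map $\pi^*$ is injective in
cohomology. Indeed, the higher direct images of $\cO_{X_k}$ vanish, and the constant term
of a Laurent series splits $\cO_Y\to\pi_*\cO_{X_k}$. So $\iota_q\pi^*u\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Regard the given automorphism as an automorphism $G$ of the bar construction
$\bigoplus_{N\geqslant1}\cT[1]^{\otimes N}$, whose differential we denote by $b$. It
preserves the filtration by length, and it acts on the $N$-th graded piece by the
unipotent operator $\iota_P^{\otimes N}$. Thus $G-\id$ is locally nilpotent, and $\log G$
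is a coderivation commuting with $b$. Its linear part is $\iota_{\log P}$.

The differential $b$ preserves the total weight. So the component of $\log G$ which
lowers the weight by $k$ is again a coderivation commuting with $b$. Let $\theta$ be its
projection to $\cT[1]$. The linear part of $\theta$ is $\iota_q$, where $q$ is the
component of degree $k$ of $\log P$. On a word $a_1|\cdots|a_N$, we have
\begin{equation}\label{cocycle}
\theta b(a_1|\cdots|a_N)=b\,\theta(a_1|\cdots|a_N)
\pm a_1\wedge\theta(a_2|\cdots|a_N)\pm\theta(a_1|\cdots|a_{N-1})\wedge a_N .
\end{equation}
Consider the subcomplex
\[ Z=\cT_k[1]\oplus\bigoplus_{m\geqslant0}
\cT_1[1]\otimes\cT_0[1]^{\otimes m}\otimes\cT_{k-1}[1]. \]
Up to a shift, it is the cone of $\mu$. The map $\theta$ kills all words of total weight
less than $k$. Since $k\geqslant2$, the last two terms of \eqref{cocycle} therefore
vanish on $Z$. So $\theta:Z\to\cT_0[1]$ is a cochain map extending $\iota_q$. By
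Lemma~\ref{decomposable}, every cocycle of $\cT_k[1]$ is exact in $Z$. Hence $\iota_q$
vanishes on $H(\cT_k)$, and Lemma~\ref{detect} shows that $\ch_1$ divides $q$.
\end{proof}

We shall use the proposition in the following form.

\begin{lemma}\label{compare}
Let $P$ and $P'$ be twists. If $\hkr\circ\iota_P$ and $\hkr\circ\iota_{P'}$ are both
realizable as maps $\cT\to\cD_\alpha$ for $X_k$, then $\log P$ and $\log P'$ agree in
degree $k$ modulo $\ch_1$.
\end{lemma}

\begin{proof}
The map $\iota_{P'/P}$ is then the linear part of a $\Ger_\infty$ automorphism of $\cT$.
By Theorem~\ref{A}~(2), its $C_\infty$ part is an $A_\infty$ automorphism of
$(\cT,\wedge)$. Apply Proposition~\ref{rigid}.
\end{proof}

\section{Classification of the twists}

This section completes the proof of Theorem~\ref{B}.

\subsection{The twist of a Deligne morphism}

We use the following case of the Kontsevich--Duflo theorem \cite{K03,CV,LSX}: for a
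compact complex manifold, $\hkr\circ\iota_{\td^{1/2}}:H(\cT)\to H(\cD)$ is an isomorphism
of algebras.

\begin{proposition}\label{shape}
Fix $\alpha$ and $n$. There are scalars $c_k^{(n)}\in\KK$, for odd $k$ with
$3\leqslant k\leqslant n$, such that the map $\varphi$ of Proposition~\ref{linear} acts
on $H(\cT)$ as contraction with $\td^{1/2}\exp\big(\sum_kc_k^{(n)}\ch_k\big)$, for every
real or complex Lie pair to which that proposition applies.
\end{proposition}

\begin{proof}
Write $\log(\iota_{\td^{-1/2}}\circ\varphi)=\sum_{k\geqslant1}\theta_k$, where $\theta_k$
lowers the weight by $k$. On $\cT_p$, with $k\leqslant p\leqslant n$, the operator
$\theta_k$ is contraction with a homogeneous polynomial $q_{p,k}$ of degree $k$. This
polynomial has coefficients in $\KK$ and does not depend on the Lie pair. By
Lemma~\ref{wheels}~(3), it suffices to prove, for $k\geqslant2$, that
\begin{equation}\label{goal}
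q_{p,k}\equiv c_k^{(n)}\ch_k \pmod{\ch_1},
\end{equation}
where $c_k^{(n)}$ is independent of $p$ and vanishes for even $k$.

Let $X$ be a compact complex manifold of dimension at most $n$. Both $\hkr\circ\varphi$
and $\hkr\circ\iota_{\td^{1/2}}$ are multiplicative in cohomology. Hence
$\iota_{\td^{-1/2}}\circ\varphi$ is a unipotent automorphism of the algebra
$H(X,\Lambda T_X)$. Its logarithm is a derivation, and so is each $\theta_k$.

For $i\geqslant2$, let $Y_i\subset\CC\PP^{i+1}$ be a smooth hypersurface of degree $i+2$.
Its canonical bundle is trivial. Also $\int_{Y_i}\ch_i\neq0$, since this number is
proportional to $(i+2)-(i+2)^i$. For a partition $\lambda$ of $k$ into parts
$\geqslant2$, set $Y_\lambda=\prod_aY_{\lambda_a}$ and
$\ch_\lambda=\prod_a\ch_{\lambda_a}$. The number $\int_{Y_\lambda}\ch_\kappa$ vanishes
unless $\kappa$ refines $\lambda$, and it is nonzero for $\kappa=\lambda$. So a
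homogeneous polynomial $q$ of degree $k$ is determined modulo $\ch_1$ by the numbers
$\int_{Y_\lambda}q$.

Let $v$ be a generator of $H^0(Y_\lambda,\Lambda^kT_{Y_\lambda})$. It vanishes nowhere,
so each of the classes $\iota_qv$ and $v\wedge\iota_qv$ is zero if and only if
$\int_{Y_\lambda}q=0$. We apply the Leibniz rule for $\theta_k$ in three ways.

First, let $X$ be the product of $Y_\lambda$ and a complex torus of dimension $p-k$, and
let $t$ be the wedge product of a basis of vector fields on the torus. As $k\geqslant2$,
the operator $\theta_k$ kills vector fields. So $\theta_k(v\wedge t)=\theta_k(v)\wedge t$.
This gives $\int_{Y_\lambda}q_{p,k}=\int_{Y_\lambda}q_{k,k}$ for all $\lambda$, whence
$q_{p,k}\equiv q_{k,k}$ modulo $\ch_1$.

Second, let $X=Y_\lambda$, where $\lambda$ has at least two parts. Then $v$ is a product
of classes of weight less than $k$. So $\theta_k(v)=0$ and $\int_{Y_\lambda}q_{k,k}=0$.
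The class $\ch_k$ also vanishes on these manifolds, but not on $Y_k$. Therefore $q_{k,k}$
is congruent to a multiple of $\ch_k$.

Third, let $X=Y_k$ with $k$ even. Then $0=\theta_k(v\wedge v)=2v\wedge\theta_k(v)$, so
this multiple is zero. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, parts \textup{(1)} and \textup{(2)}]
Lemma~\ref{compare}, applied to the complexification of $\alpha$ if $\KK=\RR$, shows that
$c_k^{(n)}$ does not depend on $n$ for $n\geqslant k^2+1$. Call this value $c_k(\alpha)$.
Given a Lie pair, choose $n\geqslant(\rk B)^2+1$. Only the classes $\ch_k$ with
$k\leqslant\rk B$ act on $\cT$. So Propositions~\ref{linear} and~\ref{shape} show that
$\hkr\circ\iota_{P_\alpha}$ is realizable, which is (1).

If $P\equiv P_\alpha$ modulo $\ch_1$, then $\iota_P$ and $\iota_{P_\alpha}$ agree in
cohomology by Lemma~\ref{wheels}~(3). Hence $P$ has property (1). Conversely, if $P$ has
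property (1), then Lemma~\ref{compare}, applied for every $k\geqslant2$, gives
$\log P\equiv\log P_\alpha$ modulo $\ch_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Suppose that the identity $\cD_\alpha\to\cD_{\alpha'}$ is realizable. Then
$\hkr\circ\iota_{P_\alpha}$ and $\hkr\circ\iota_{P_{\alpha'}}$ are both realizable as
maps to $\cD_{\alpha'}$, and Lemma~\ref{compare} gives $c_k(\alpha)=c_k(\alpha')$.
Part (2) is a case of Proposition~\ref{rigid}.
\end{proof}

\subsection{Changing the Deligne morphism}

Let $\Graphs$ be Kontsevich's operad of graphs, completed with respect to the number of
internal vertices. Its graphs have numbered external vertices, and internal vertices of
degree $2$ and valence at least $3$. Every connected component contains an external
vertex. The edges have degree $-1$, and there are no loops or multiple edges. Let $\GC$
be the complex of connected graphs all of whose vertices are internal and at least
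trivalent. In $\GC$, degree zero means $k+1$ vertices and $2k$ edges. We use the
following known facts.
\begin{itemize}
\item[(G1)] The natural map $\Ger\to\Graphs$ is a quasi-isomorphism \cite{K99,LaV}. The
differential raises the number of internal vertices by one, and the cohomology is
represented by graphs without internal vertices.
\item[(G2)] The operad $\Graphs$ acts on polyvector fields twisted by a Maurer--Cartan
element $\omega$, extending the action of $\Ger$. One places $\omega$ at the internal
vertices and sums over the directions of the edges. An edge acts by
$\sum_i\partial_{\xi_i}\otimes\partial_{x_i}$ on its source and its target
\cite[\S3 and Appendix~I]{W15}, \cite{DW}.
\item[(G3)] A cocycle $\gamma\in\GC$ of degree zero defines a derivation $\zeta_\gamma$
of the dg operad $\Graphs$. It is the sum of the inner derivation given by
$\gamma^\circ\in\Graphs(1)$ and of the insertion of $\gamma$ at internal vertices. Here
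$\gamma^\circ$ is the sum over all ways of making one vertex of $\gamma$ external
\cite[Appendix~I]{W15}, \cite{DW}.
\item[(G4)] For every odd $k\geqslant3$, there is a cocycle $\gamma_k\in\GC$ with $k+1$
vertices and $2k$ edges in which the wheel with $k$ spokes has a nonzero coefficient
\cite[\S9]{W15}.
\end{itemize}

For a Lie pair, apply (G2) in a local frame of $B$ to the element $\omega$ with
$Q=d_L+\omega$. A vector field emits at most one edge, so it is differentiated at least
twice at each internal vertex. Only $X^\nabla$ contributes, and we obtain a global action
$\rho:\Graphs\to\End_{\fT}$. The sums are finite because each $\omega$ raises the form
degree.

\begin{lemma}\label{graph}
The operator $z_k=\rho(\gamma_k^\circ)$ is a cochain map, and
$\sigma z_k=\iota_{b_k}\sigma$. Here $b_k$ is a polynomial independent of the Lie pair.
It is the sum of $\lambda_k\ch_k$, with $\lambda_k\neq0$, and of products of at least two
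classes $\ch_i$.
\end{lemma}

\begin{proof}
The operator $z_k$ is of the form $f^\omega$ with $f\in\cK(T,T)$ of degree zero. So it is
a cochain map by Lemma~\ref{wheels}~(1).

Consider a directed graph that contributes to $z_k$. Its $k$ internal vertices emit at
most $k$ of the $2k$ edges, so the external vertex emits at least $k$. As there are no
multiple edges, it emits exactly one edge to each internal vertex and receives none.
The other $k$ edges join internal vertices, and every internal vertex meets at least two
of them. They therefore form disjoint directed cycles. By (F4), a cycle of length $i$
contributes a nonzero multiple of $\iota_{\ch_i}$ after applying $\sigma$.

A single cycle occurs only for the wheel with external hub. The two directions of its
rim are exchanged by an automorphism of the wheel. So are the four choices of hub when
$k=3$. All automorphisms permute the edges evenly, since the wheel is nonzero in $\GC$,
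and $\omega$ has even total degree. Hence these contributions add up, and
$\lambda_k\neq0$ by (G4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, part \textup{(3)}]
Fix a Deligne morphism $\alpha$ and scalars $t_3,t_5,\dots$, and put
$\gamma=\sum_kt_k\gamma_k$. The derivation $\zeta_\gamma$ raises the number of internal
vertices. So $g=\exp\zeta_\gamma$ is an automorphism of $\Graphs$, and by (G1) it induces
the identity in cohomology. Let $i:\Ger_\infty\to\Ger\to\Graphs$ be the natural
quasi-isomorphism. As $\Ger_\infty$ is cofibrant, there is a morphism
$\beta:\Ger_\infty\to\Ger_\infty$ such that $i\beta$ is homotopic to $gi$. Then
$\alpha\beta$ is a Deligne morphism.

Now take any Lie pair, and let $z=\sum_kt_kz_k$, a finite sum. Each $\gamma_k$ has more
edges than vertices, so it vanishes when evaluated on vector fields. Hence $\rho$ kills
the insertion term in (G3), and $\rho\circ\zeta_\gamma=\operatorname{ad}_z\circ\rho$.
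It follows that
\[ e^z:(\fT,\rho i)\longrightarrow(\fT,\rho gi) \]
is a strict isomorphism of $\Ger_\infty$ algebras. Its source is $\fT$ with its usual
structure.

A homotopy between $gi$ and $i\beta$ is a morphism
$\Ger_\infty\to\Graphs\otimes\KK[s,ds]$. It makes $\fT\otimes\KK[s,ds]$ a $\Ger_\infty$
algebra, and the evaluations at $s=0$ and $s=1$ are strict quasi-isomorphisms. So the
identity $(\fT,\rho gi)\to(\fT,\rho i\beta)=\beta^*\fT$ is realizable.

Finally, part (1) gives a zigzag of strict quasi-isomorphisms between $\fT$ and
$\alpha^*\fD$ which induces $\hkr\circ\iota_{P_\alpha}$. Pulling it back along $\beta$, we
obtain such a zigzag between $\beta^*\fT$ and $(\alpha\beta)^*\fD$. Composing the three
steps and using Lemma~\ref{graph}, we find that the twist
$P_\alpha\exp(\sum_kt_kb_k)$ has property (1) for $\alpha\beta$. If $\KK=\RR$, this holds
for complex Lie pairs as well. By part (2), comparison of the coefficients of $\ch_k$ in
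the logarithms gives
\[ c_k(\alpha\beta)=c_k(\alpha)+t_k\lambda_k. \]
Since the $\lambda_k$ are nonzero and the $t_k$ are arbitrary, every sequence occurs.
\end{proof}

\appendix

\section{Homotopy algebras}\label{app}

Let $\mathcal Q$ be a dg cooperad over $\KK$ with $\mathcal Q(0)=0$ and
$\mathcal Q(1)=\KK$. An $\Omega\mathcal Q$-algebra structure on $\sX$ is a codifferential
on $\mathcal Q(\sX)$, and an $\infty$-morphism is a morphism of the resulting dg
coalgebras. The following facts are standard; see \cite{DHR,Ber} and
\cite[Chapters 10--11]{LoV}.

For $\Omega\mathcal Q$-algebras $\sX$ and $\sY$, the space $\Hom(\mathcal Q(\sX),\sY)$ is
a shifted $L_\infty$ algebra, complete for the filtration by arity. Its Maurer--Cartan
elements are the $\infty$-morphisms. The operation $\ell_1$ is induced by the
differential of $\sY$ and the codifferential of $\mathcal Q(\sX)$. For $m\geqslant2$, the
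operation $\ell_m$ decomposes its argument into $m$ parts, applies the $m$ given maps,
and then applies the $m$-ary structure maps of $\sY$. In any complete shifted $L_\infty$
algebra, the curvature $\mathcal R$ of an element $F$ of degree zero satisfies the
Bianchi identity
\begin{equation}\label{bianchi}
\sum_{m\geqslant0}\frac1{m!}\,\ell_{m+1}(F,\dots,F,\mathcal R)=0.
\end{equation}

Let $(\tau,\sigma,h)$ be a contraction of an $\Omega\mathcal Q$-algebra $\sY$ onto a
complex $\sX$. Then $\sX$ inherits structure maps $m^{\sX}$ and an $\infty$-morphism
$I:\sX\rightsquigarrow\sY$ with linear part $\tau$. In arities $\geqslant2$, they are
given recursively by
\begin{equation}\label{transfer}
m^{\sX}=\sigma\Theta,\qquad I=\pm h\Theta,\qquad
\Theta=m^{\sY}_{\geqslant2}\circ\hat I.
\end{equation}
Here $\hat I$ is the coalgebra morphism with components $I$, and the sign depends only on
the convention for $h$.

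\begin{proposition}\label{realizable}
Let $f:\sX\to\sY$ be a quasi-isomorphism between the underlying complexes of two
$\Omega\mathcal Q$-algebras. The following are equivalent:
\begin{enumerate}
\item $f$ is the linear part of an $\infty$-morphism;
\item $H(f)$ is induced by an $\infty$-morphism;
\item $H(f)$ is induced by a zigzag of strict quasi-isomorphisms of
$\Omega\mathcal Q$-algebras.
\end{enumerate}
In particular, realizable maps are closed under composition and homotopy inversion.
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Conversely, over a field, two cochain maps that agree in
cohomology differ by the boundary of a map of degree $-1$. This map is an element of
$\Hom(\mathcal Q(\sX),\sY)$, and the gauge transformation that it generates changes the
linear part of an $\infty$-morphism by this boundary, up to sign. So (2) implies (1).
The bar-cobar resolution turns $\infty$-morphisms into strict morphisms, so (2) implies
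(3). Finally, $\infty$-quasi-isomorphisms have homotopy inverses, so (3) implies (2).
\end{proof}

\end{document}
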